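\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\conv}{\rightsquigarrow}

\title{A short proof of the support theorem in H\"older norm\\
for a stochastic wave equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Delgado-Vences and Sanz-Sol\'e that
identifies the support, in H\"older norm, of the law of a stochastic wave in
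three space dimensions. The coefficients are only assumed to be Lipschitz, the
noise coefficient may vanish, and the whole range of H\"older exponents is
covered. No Wong--Zakai theorem is needed. We cut the noise coefficient off near
its zeros, mollify the stochastic forcing, and divide by the coefficient to
obtain an exact control.
\end{abstract}

\section{Introduction}

This paper is about the topological support of the law of the solution to
\begin{equation}\label{spde}
\Bigl(\frac{\partial^2}{\partial t^2}-\Delta\Bigr)u(t,x)
=\sigma(u(t,x))\dot M(t,x)+b(u(t,x)),\qquad (t,x)\in[0,T]\times\R^3 .
\end{equation}
The functions $\sigma,b\colon\R\to\R$ are globally Lipschitz. The centred
Gaussian noise $\dot M$ is white in time, and its covariance in space is
$f(x)=|x|^{-\beta}$, with $\beta\in\,]0,2[$. We put $\theta=(2-\beta)/2$.

Let $\cH$ be the completion of the Schwartz space for the inner product
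\begin{equation}\label{energy}
\langle\varphi,\psi\rangle_\cH=\iint f(x-y)\,\varphi(\mathrm dx)\psi(\mathrm dy)
=c_\beta\int\widehat\varphi(\zeta)\overline{\widehat\psi(\zeta)}\,
|\zeta|^{\beta-3}\dd\zeta ,
\end{equation}
and let $\cH_T=L^2([0,T];\cH)$. A compactly supported signed measure $\nu$ with
$\iint f(x-y)\,|\nu|(\mathrm dx)|\nu|(\mathrm dy)<\infty$ belongs to $\cH$, and
\eqref{energy} remains valid for such measures (\cite[Lemma 12.12]{Mat} and
polarization; see also \cite[Lemma 2.1]{HHN}). As in \cite{DQ}, the noise is
represented by a cylindrical Wiener process $W$ on $\cH$, with its completed
filtration. In terms of an orthonormal basis $(e_j)$ and independent Brownian
motions $(W_j)$, we have
$\int\langle\varphi,\mathrm dW\rangle_\cH
=\sum_j\int\langle\varphi,e_j\rangle_\cH\dd W_j$.

The fundamental solution $G(t,\mathrm dy)$ of the wave equation is $t$ times the
uniform probability on the sphere $\{|y|=t\}$. For a random field $Z$ and a
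point $z=(t,x)$, let $G_zZ(s)$ be the measure $Z(s,y)G(t-s,x-\mathrm dy)$ if
$s<t$, and $0$ if $s\ge t$. For $h\in\cH_T$, set
\begin{gather*}
IZ(z)=\int_0^T\langle G_zZ(s),\mathrm dW(s)\rangle_\cH,\qquad
J_hZ(z)=\int_0^T\langle G_zZ(s),h(s)\rangle_\cH\dd s,\\
\cG Z(z)=\int_0^T\bigl(G_zZ(s)\bigr)(\R^3)\dd s .
\end{gather*}
The solution $u$ of \eqref{spde} and the deterministic controlled solution
$\Phi^h$ are defined by
\begin{align}
u&=u^0+I\sigma(u)+\cG b(u),\label{mild}\\
\Phi^h&=u^0+J_h\sigma(\Phi^h)+\cG b(\Phi^h).\label{skel}
\end{align}
Here $u^0$ is the deterministic contribution of the initial data. We assume that
it is H\"older continuous of some order $\gamma\in\,]0,\theta]$ on compact sets.
For null initial data, $u^0=0$ and $\gamma=\theta$.

We write $|z|=|t|+|x|$. For a compact set $\mathcal O\subset\R^4$, the space
$\cC^\rho(\mathcal O)$ carries the norm
\[
\sup_{z\in\mathcal O}|g(z)|+\sup_{z,z'\in\mathcal O,\ z\ne z'}
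\frac{|g(z)-g(z')|}{|z-z'|^\rho}.
\]
The main result of Delgado-Vences and Sanz-Sol\'e \cite[Theorem 3.1]{DS14}
concerns $u^0=0$. It says that, for $t_0>0$, $K$ compact and $\rho<\theta$, the
support of the law of $u$ in $\cC^\rho([t_0,T]\times K)$ is the closure of
$\{\Phi^h,\,h\in\cH_T\}$. (In \cite[(1.9)]{DS14} the letter $b$ is missing, by a
misprint.) Our Theorem~\ref{support} contains this statement. It also allows
$t_0=0$ and $u^0\neq0$, at no extra cost.

Results of this kind go back to Stroock and Varadhan \cite{SV}. The method of
\cite{AKS,MS94} obtains both inclusions from Girsanov's theorem and an
approximation theorem for equations driven by a regularized noise. It was
applied to the heat equation in \cite{BMS}, to the planar wave equation in
\cite{MS00}, and to \eqref{spde} in \cite{DS14}. Non-null initial data are
treated in \cite{DS16} for affine $\sigma$. The preprint \cite{D18} states an
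extension to Lipschitz $\sigma$ and to more general covariances, by the same
method.

In these three papers on \eqref{spde}, nearly all the work goes into a
Wong--Zakai theorem for one particular dyadic regularization $w^n$ of the noise
(\cite[Theorem 2.2]{DS14} and its analogues). The difficulty is to bound H\"older
norms uniformly in $n$ while $w^n$ blows up. That theorem is neither used nor
reproved here.\footnote{This independence has a further benefit. In the proof of
\cite[Proposition 2.7]{DS14}, a remainder that does not vanish with $|x-\bar x|$
is removed by a Gronwall argument. We could not follow this step: in the display
preceding (2.26) there, the left-hand side is at least $1$ and the right-hand
side tends to $0$ as $\bar x\to x$.}

Our argument runs as follows. A control enters the equation through a term
$\sigma(X)v$. It can therefore produce any sufficiently regular forcing $F$ that
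vanishes wherever $\sigma(X)$ is small: take $v=F/\sigma(X)$. Now consider a
stochastic forcing $c(Y)\dot M$, where $c$ vanishes on $\{|\sigma|\le\kappa\}$.
Its space--time mollification $F$ is a forcing of this kind, provided that $X$
is close to $Y$. Mollification commutes with the wave operator, so $\cG F$ is
simply a mollification of the stochastic convolution $Ic(Y)$, and its
convergence is immediate. Hence controls can either create or cancel the noise,
except where $\sigma$ is small. These two operations give the two inclusions.
The control is large, but its size never enters an estimate that has to be
uniform in the mollification of the noise.

Several ingredients are borrowed. The use of Girsanov's theorem, and of one
general equation for both inclusions, follows the works just cited. Dividing by
$\sigma$ is the usual device when $\sigma$ is bounded away from zero; see
\cite{AJM,Han} for the heat equation. Lemma~\ref{volterra} uses the idea of
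Dalang and Sanz-Sol\'e \cite{DSS} of moving increments from $G$ to the
integrand, in the pointwise form of Hu, Huang and Nualart \cite{HHN}. We have
not found in the literature the combination of truncation, mollification and
division that handles a degenerate $\sigma$. It relies on the equation being
scalar.

Section~\ref{sec2} contains the argument just described, and Section~\ref{sec3}
deduces the support theorem. Section~\ref{sec4} proves the basic estimates, and
the Appendix solves the equations involved by Picard iteration. These last two
parts use only the notation of Section~\ref{sec2}. Apart from \eqref{energy}, we
rely only on textbook stochastic calculus. The letter $C$ stands for a finite
constant whose value may vary.

\section{Approximations of the wave equation}\label{sec2}

Fix $t_0\in[0,T[$, a compact set $K\subset\{|x|\le R\}$ and
$\rho\in\,]0,\gamma[$. We work on the truncated cone
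\[
D=\{(t,x)\colon 0\le t\le T,\ |x|\le R+T-t\}.
\]
It contains $[t_0,T]\times K$ and the backward light cone of each of its points,
so $I$, $J_h$ and $\cG$ act on fields defined on $D$. Let
$D_t=D\cap([0,t]\times\R^3)$, and let $\|\cdot\|_p$ be the norm of
$L^p(\Omega)$. For $p\in[2,\infty[$, set
\[
|Z|_{p,t}=\sup_{z\in D_t}\|Z(z)\|_p,\qquad
[Z]_{p,t}=|Z|_{p,t}+\sup_{z,z'\in D_t,\ z\neq z'}
\frac{\|Z(z)-Z(z')\|_p}{|z-z'|^\gamma}.
\]
The index $t$ is dropped when $t=T$. Let $\cX$ be the space of adapted fields on
$D$ with $[Z]_p<\infty$ for all $p$. Such fields have continuous versions, which
we always use. For elements of $\cX$, we write
\[
Z_n\conv Z\quad\text{if}\quad\sup_n\,[Z_n]_p<\infty\ \text{ and }\
|Z_n-Z|_p\to0\ \text{ for all }p .
\]
This implies convergence in probability in $\cC^\rho(D)$ (Lemma~\ref{conv}). The
space $\cX$ is stable under products, composition with Lipschitz functions, and
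the operators $I$, $J_h$, $\cG$ (Lemma~\ref{volterra}).

Fix $h\in\cH_T$. Let $\xi\in\cX$, let $a\colon\R\to\R$ be Lipschitz, and let
$v\in\cX$ be bounded by a deterministic constant. We denote by $\Psi(\xi,a,v)$
the solution of
\begin{equation}\label{general}
X=u^0+\xi+Ia(X)+J_h\sigma(X)+\cG\bigl(b(X)+\sigma(X)v\bigr).
\end{equation}
By Theorem~\ref{picard}, it exists, is unique, and depends continuously on
$(\xi,a,v)$ for the convergence $\conv$. In particular $\Phi^h=\Psi(0,0,0)$, and
$u=\Psi(0,\sigma,0)$ when $h=0$.

We compare the following closed subsets of $\cC^\rho([t_0,T]\times K)$, in which
fields are identified with their restrictions:
\[
S_0=\text{the closure of }\{\Phi^k,\ k\in\cH_T\},\qquad
S_1=\text{the support of the law of }u .
\]
For $\rho<\rho'<\gamma$, the paths of every field in $\cX$ lie in the closure of
$\cC^{\rho'}$ in $\cC^\rho$. This subspace is separable, by the Arzel\`a--Ascoli
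theorem, and its Borel sets are generated by point evaluations. Hence $S_1$ is
the smallest closed set that contains $u$ a.s. Since $S_0$ and $S_1$ are closed,
the property of lying a.s.\ in one of them is preserved under $\conv$.

The index $\iota\in\{0,1\}$ will record whether the noise is absent or present.
The purpose of this section is the following result.

\begin{theorem}\label{key}
Let $\iota\in\{0,1\}$ and $\kappa>0$. Let $a$ be a Lipschitz function such that
$a=\iota\sigma$ on $\{|\sigma|\le\kappa\}$. Then $\Psi(0,a,0)\in S_\iota$ a.s.
\end{theorem}

The proof uses a mollifier that looks only into the past light cone. Fix a
smooth probability density $\eta$ on $\R^4$ with compact support in
$\{|x|<t<1/2\}$, and put $\eta_\eps(z)=\eps^{-4}\eta(z/\eps)$ for
$\eps\in\,]0,1]$. If $z\in D$ and $w\in\operatorname{supp}\eta_\eps$, then
$|w|\le\eps$, and $z-w$ either lies in $D$ or has a negative time coordinate.
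Fields are extended by $0$ outside $D$, and $*$ is convolution in $\R^4$.

\subsection{Bounded controls}

We first check that controls need not belong to $\cH_T$.

\begin{proposition}\label{rough}
Let $v\in\cX$ be bounded by a deterministic constant, with $v(0,\cdot)=0$. Then
$\Psi(0,\iota\sigma,v)\in S_\iota$ a.s., for $\iota\in\{0,1\}$.
\end{proposition}

\begin{proof}
The fields $v_\eps=\eta_\eps*v$ have the same bound as $v$, and $v_\eps\conv v$
by Lemma~\ref{conv}(ii). By Theorem~\ref{picard}(ii), it suffices to treat
$X=\Psi(0,\iota\sigma,v_\eps)$ for a fixed $\eps$.

For $\varphi\in\cC_0^\infty(\R^3)$, let $\Lambda\varphi\in\cH$ have Fourier
transform $c_\beta^{-1}|\zeta|^{3-\beta}\widehat\varphi(\zeta)$. By
\eqref{energy}, $\|\Lambda\varphi\|_\cH\le C\|\varphi\|_{H^2(\R^3)}$, and
$\langle\nu,\Lambda\varphi\rangle_\cH=\int\varphi\dd\nu$ for the measures $\nu$
considered there. The field $v_\eps$ is adapted, smooth and supported in a fixed
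compact set, and each of its derivatives has a deterministic bound. Therefore
\[
k(s)=h(s)+\Lambda v_\eps(s,\cdot)
\]
is predictable, $\|k\|_{\cH_T}$ has a deterministic bound, and
$J_hZ+\cG(Zv_\eps)=J_kZ$. The Picard scheme that converges to $X$ thus reads
\begin{equation}\label{scheme}
X^{(0)}=0,\qquad
X^{(n+1)}=u^0+\iota I\sigma(X^{(n)})+J_k\sigma(X^{(n)})+\cG b(X^{(n)}).
\end{equation}

If $\iota=0$, then for each $\omega$ this is the Picard scheme of
$\Phi^{k(\omega)}$. Hence $X=\Phi^k\in S_0$ a.s.

If $\iota=1$, define a probability $\Q$, equivalent to $\Pb$, by
\[
\frac{\mathrm d\Q}{\mathrm d\Pb}
=\exp\Bigl(-\int_0^T\langle k,\mathrm dW\rangle_\cH
-\frac12\|k\|_{\cH_T}^2\Bigr).
\]
By Girsanov's theorem \cite[Chapter 10]{DZ},
$\widetilde W=W+\int_0^\cdot k(s)\dd s$ is a cylindrical Wiener process under
$\Q$. The operator $I+J_k$ is the stochastic convolution with respect to
$\widetilde W$, so \eqref{scheme} is the Picard scheme of \eqref{mild} driven by
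$\widetilde W$. Consequently $X$ has under $\Q$ the law that $u$ has under
$\Pb$. Thus $X\in S_1$ holds $\Q$-a.s., and hence $\Pb$-a.s.
\end{proof}

\subsection{Smoothing the stochastic forcing}

\begin{lemma}\label{smooth}
For $Z\in\cX$ and $z=(t,x)\in D$, set
\[
F_\eps(z)=\int_0^T\bigl\langle\eta_\eps(t-s,x-\cdot)Z(s,\cdot),
\mathrm dW(s)\bigr\rangle_\cH .
\]
\begin{enumerate}
\item[(i)] $F_\eps\in\cX$ and $F_\eps(0,\cdot)=0$.
\item[(ii)] $\cG F_\eps\conv IZ$ as $\eps\to0$.
\item[(iii)] Almost surely, for every $z\in D$ with $F_\eps(z)\ne0$ there is
$w\in D$ with $|z-w|\le2\eps$ and $Z(w)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrand vanishes for $s\ge t$, so $F_\eps$ is adapted and
$F_\eps(0,\cdot)=0$. Since $\eta_\eps$ is Lipschitz and $f$ is locally
integrable, the inequalities of Burkholder and Minkowski give
$\|F_\eps(z)-F_\eps(z')\|_p\le C_\eps|Z|_p\,|z-z'|$.

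(ii) Regard $G$ as the measure $\mathrm dt\,G(t,\mathrm dx)$ on
$]0,\infty[\,\times\R^3$, so that $\cG F_\eps=G*F_\eps$ on $D$. The It\^o
integral is a bounded linear map into $L^2(\Omega)$, and so it commutes with
Bochner integrals. It follows that both $(G*F_\eps)(z)$ and $(\eta_\eps*IZ)(z)$
are equal to
\[
\int_0^T\bigl\langle(G*\eta_\eps)(t-s,x-\cdot)Z(s,\cdot),
\mathrm dW(s)\bigr\rangle_\cH .
\]
Hence $\cG F_\eps=\eta_\eps*IZ$ on $D$. The field $IZ$ belongs to $\cX$ and
vanishes at time $0$, so Lemma~\ref{conv}(ii) applies.

(iii) An It\^o integral is a.s.\ zero on the event that its integrand vanishes
identically \cite[Chapter IV]{RY}. So, for a fixed $z$, we have $F_\eps(z)=0$
a.s.\ on the event that $Z(w)=0$ for all $w\in D$ with $|z-w|\le\eps$. Apply
this to a countable dense set of points $z$ and use the continuity of $F_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

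Let $Y=\Psi(0,a,0)$ and $Z=(a-\iota\sigma)(Y)$. Then
\begin{equation}\label{Y}
Y=\Psi(IZ,\iota\sigma,0),\qquad\text{and}\qquad
Z(w)\ne0\ \Longrightarrow\ |\sigma(Y(w))|>\kappa .
\end{equation}
Let $F_\eps$ be associated with $Z$ as in Lemma~\ref{smooth}, and put
\[
X_\eps=\Psi(\cG F_\eps,\iota\sigma,0).
\]
By Lemma~\ref{smooth}(ii) and Theorem~\ref{picard}(ii), $X_\eps\conv Y$. Since
the paths of $Y$ are uniformly continuous, the event
\[
A_\eps=\bigl\{|\sigma(X_\eps(z))-\sigma(Y(w))|\le\kappa/2
\text{ for all }z,w\in D\text{ with }|z-w|\le2\eps\bigr\}
\]
has probability tending to $1$. By \eqref{Y} and Lemma~\ref{smooth}(iii), a.s.\
on $A_\eps$ and for all $z\in D$,
\begin{equation}\label{away}
F_\eps(z)\neq0\ \Longrightarrow\ |\sigma(X_\eps(z))|\ge\kappa/2 .
\end{equation}

We now fix $\eps$ and divide by $\sigma(X_\eps)$. The functions
\[
g(y)=\frac{y}{\max(y^2,\kappa^2/4)},\qquad
\chi_N(y)=\max(-N,\min(y,N))\quad(N>0)
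\]
are bounded and Lipschitz, and $yg(y)=1$ for $|y|\ge\kappa/2$. The field
\[
v=g(\sigma(X_\eps))\,\chi_N(F_\eps)
\]
satisfies the hypotheses of Proposition~\ref{rough}. Adding and subtracting
$\cG(\sigma(X_\eps)v)$ in the equation for $X_\eps$ shows that
\[
X_\eps=\Psi(\xi,\iota\sigma,v),\qquad\text{where }\
\xi=\cG\bigl(F_\eps-\sigma(X_\eps)v\bigr)\in\cX .
\]
On the event $A_\eps\cap\{\sup_D|F_\eps|\le N\}$, \eqref{away} gives
$\sigma(X_\eps)v=F_\eps$ on $D$, and so $\xi=0$. By Theorem~\ref{picard}(iii)
and Proposition~\ref{rough},
\[
X_\eps=\Psi(0,\iota\sigma,v)\in S_\iota\qquad\text{a.s.\ on this event.}
\]
Letting $N\to\infty$, we find that $X_\eps\in S_\iota$ a.s.\ on $A_\eps$. Hence,
for every $\lambda>0$,
\[
\Pb\bigl(\operatorname{dist}(Y,S_\iota)>\lambda\bigr)
\le\Pb(A_\eps^c)+\Pb\bigl(\|X_\eps-Y\|_{\cC^\rho(D)}>\lambda\bigr).
\]
The right-hand side tends to $0$ with $\eps$, and $S_\iota$ is closed. Therefore
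$Y\in S_\iota$ a.s.\qed

\section{Support theorem}\label{sec3}

\begin{theorem}\label{support}
Let $\sigma$ and $b$ be Lipschitz and let $\beta\in\,]0,2[$. Let $u^0$ be
H\"older continuous of order $\gamma\in\,]0,\frac{2-\beta}{2}]$ on compact sets.
Fix $t_0\in[0,T[$, a compact set $K\subset\R^3$ and $\rho\in\,]0,\gamma[$. Then
the support in $\cC^\rho([t_0,T]\times K)$ of the law of the solution $u$ of
\eqref{mild} is the closure of $\{\Phi^h,\ h\in\cH_T\}$. When $u^0=0$, this holds
for every $\rho\in\,]0,\frac{2-\beta}{2}[$.
\end{theorem}

\begin{proof}
Let $\sigma_\kappa=\chi_\kappa\circ\sigma$. This function equals $\sigma$ on
$\{|\sigma|\le\kappa\}$ and is bounded by $\kappa$. Its Lipschitz constant is at
most that of $\sigma$.

Take $h=0$. Theorem~\ref{key} with $\iota=0$ gives
$\Psi(0,\sigma-\sigma_\kappa,0)\in S_0$ a.s. By Theorem~\ref{picard}(ii),
$\Psi(0,\sigma-\sigma_\kappa,0)\conv u$ as $\kappa\to0$. Hence $u\in S_0$ a.s.,
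that is, $S_1\subset S_0$.

Now take any $h\in\cH_T$. Theorem~\ref{key} with $\iota=1$ gives
$\Psi(0,\sigma_\kappa,0)\in S_1$ a.s. By Theorem~\ref{picard}(ii),
$\Psi(0,\sigma_\kappa,0)\conv\Phi^h$ as $\kappa\to0$. Hence $\Phi^h\in S_1$, and
$S_0\subset S_1$.
\end{proof}

\section{Auxiliary results}\label{sec4}

The first lemma is the only estimate on the wave kernel that we need. It deals
with increments in space and in time together.

\begin{lemma}\label{volterra}
Let $L$ be one of the operators $I$, $J_h$, $\cG$, and let $p\in[2,\infty[$.
There is a constant $C$ such that, for every predictable field $Z$ with
$|Z|_p<\infty$ and every $t\le T$,
\begin{equation}\label{vol}
|LZ|_{p,t}^2\le C\int_0^t|Z|_{p,s}^2\dd s,\qquad
[LZ]_{p,t}^2\le C\int_0^t[Z]_{p,s}^2\dd s .
\end{equation}
\end{lemma}

\begin{proof}
For a random measure $\nu$, put
$N(\nu)=\bigl\|\,\|\nu\|_\cH+|\nu(\R^3)|\,\bigr\|_p$. We use Burkholder's
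inequality for $I$, the Cauchy--Schwarz inequality for $J_h$ and $\cG$, and then
Minkowski's inequality. This reduces \eqref{vol} to the bounds
\begin{equation}\label{goal}
N\bigl(G_zZ(s)\bigr)\le C|Z|_{p,s},\qquad
N\bigl(G_zZ(s)-G_{z'}Z(s)\bigr)\le C\delta^\gamma[Z]_{p,s},
\end{equation}
where $z=(t,x)$ and $z'=(t',x')$ are distinct points of $D$, $t'\le t$, $s<t$
and $\delta=|z-z'|$.

Let $r=t-s$ and $r'=(t'-s)^+$, so that $0\le r-r'\le\min(r,\delta)$. Let
$\mathrm d\alpha$ be the uniform probability on the unit sphere, and set
\[
y(\alpha)=x+r\alpha,\qquad y'(\alpha)=x'+r'\alpha .
\]
If $r'>0$, then $|y(\alpha)-y'(\alpha)|\le\delta$. For a function $\psi$ on the
sphere, let $P\psi$ and $P'\psi$ be the images of the measure
$\psi(\alpha)\dd\alpha$ under $y$ and $y'$. With
$\varphi(\alpha)=Z(s,y(\alpha))$ and $\varphi'(\alpha)=Z(s,y'(\alpha))$, we have
$G_zZ(s)=rP\varphi$ and
\begin{equation}\label{split}
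G_zZ(s)-G_{z'}Z(s)=(r-r')P\varphi+r'P(\varphi-\varphi')+r'(P-P')\varphi' .
\end{equation}
The last two terms are absent if $r'=0$.

For every $q\in\R^3$ and $\lambda>0$, the set
$\{\alpha\colon|y(\alpha)-q|\le\lambda\}$ has measure at most $\lambda^2/r^2$.
Summing over dyadic shells, and using $0<\beta<2$, we get
\begin{equation}\label{caps}
\int_{|y-q|\le\lambda}|y-q|^{-\beta}\dd\alpha\le\frac{C\lambda^{2-\beta}}{r^2},
\qquad
\int_{|y-q|>\lambda}|y-q|^{-\beta-2}\dd\alpha\le\frac{C\lambda^{-\beta}}{r^2}.
\end{equation}
The same bounds hold for $y'$, with $r'$ in place of $r$.

Write $m(\psi)=\sup_\alpha\|\psi(\alpha)\|_p$. By \eqref{energy}, Minkowski's
inequality in $L^{p/2}(\Omega)$ and the first bound in \eqref{caps} with
$\lambda=2r$,
\[
N(P\psi)\le Cr^{-\beta/2}m(\psi)=Cr^{\theta-1}m(\psi).
\]
This gives the first bound in \eqref{goal}. It also controls the first two terms
of \eqref{split}:
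\[
N\bigl((r-r')P\varphi\bigr)\le C(r-r')^\theta|Z|_{p,s}
\le C\delta^\theta|Z|_{p,s},\qquad
N\bigl(r'P(\varphi-\varphi')\bigr)\le CT^\theta\delta^\gamma[Z]_{p,s}.
\]

The third term has total mass zero. Let $\bar y,\bar y'$ denote the values of
$y,y'$ at a second point $\bar\alpha$ of the sphere. As before,
\[
N\bigl(r'(P-P')\varphi'\bigr)^2
\le m(\varphi')^2\,r'^2\iint|\Gamma|\dd\alpha\dd\bar\alpha,
\]
where
\[
\Gamma=f(y-\bar y)-f(y-\bar y')-f(y'-\bar y)+f(y'-\bar y').
\]
Where $|y-\bar y|\le4\delta$, the four arguments of $f$ have length at most
$6\delta$. We then integrate each of the four terms in $\alpha$ using the first
bound in \eqref{caps}. Where $|y-\bar y|>4\delta$, $\Gamma$ is a mixed second
difference of $f$ at $y-\bar y$, with steps of length at most $\delta$. Thus
$|\Gamma|\le C\delta^2|y-\bar y|^{-\beta-2}$, and the second bound in
\eqref{caps} applies. Since $r\ge r'$, both regions together give
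\[
r'^2\iint|\Gamma|\dd\alpha\dd\bar\alpha\le C\delta^{2-\beta}=C\delta^{2\theta}.
\]
Finally, $\delta^\theta\le C\delta^\gamma$ because $D$ is bounded. This proves
\eqref{goal}.
\end{proof}

\begin{lemma}\label{conv}
\begin{enumerate}
\item[(i)] Every field in $\cX$ has a version with paths in $\cC^\rho(D)$ for
all $\rho<\gamma$. If $Z_n\conv Z$, then $\|Z_n-Z\|_{\cC^\rho(D)}\to0$ in
probability.
\item[(ii)] If $Z\in\cX$ and $Z(0,\cdot)=0$, then $\eta_\eps*Z\in\cX$ and
$\eta_\eps*Z\conv Z$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Kolmogorov's criterion \cite[Theorem I.2.1]{RY} in the following
form. Suppose that a field $U$ on a cube of $\R^4$ satisfies
$\|U(z)\|_p\le\ell$ and $\|U(z)-U(z')\|_p\le\ell|z-z'|^{\gamma'}$, and that
$\rho<\gamma'-4/p$. Then $U$ has a version with
$\E\|U\|^p_{\cC^\rho}\le C\ell^p$. The same holds on the convex set $D$, by
composition with the nearest-point projection onto $D$. This proves the first
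claim.

For the second, take $\rho<\gamma'<\gamma$ and $p$ large. The field $U=Z_n-Z$
satisfies
\[
\|U(z)-U(z')\|_p\le(2|U|_p)^{1-\gamma'/\gamma}\,[U]_p^{\gamma'/\gamma}\,
|z-z'|^{\gamma'},
\]
so the criterion applies with $\ell=\ell_n\to0$.

(ii) The field $\eta_\eps*Z$ is adapted. Since $Z(0,\cdot)=0$, the extension of
$Z$ by zero satisfies the same bounds as $Z$ on the infinite cone
$\{t\le T,\ |x|\le R+T-t\}$. This cone is stable under $z\mapsto z-w$ for
$w\in\operatorname{supp}\eta_\eps$. Minkowski's inequality gives
$[\eta_\eps*Z]_p\le[Z]_p$ and $|\eta_\eps*Z-Z|_p\le\eps^\gamma[Z]_p$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

We solve equation \eqref{general}. The uniqueness statement below identifies our
solutions with the restrictions to $D$ of those considered in \cite{DQ,DS14}.

\begin{theorem}\label{picard}
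Fix $h\in\cH_T$. Let $\xi,v\in\cX$, with $v$ bounded by a deterministic
constant, and let $a$ be Lipschitz.
\begin{enumerate}
\item[(i)] The Picard iterates of \eqref{general}, started at $0$, converge in
every norm $|\cdot|_p$ to a solution $\Psi(\xi,a,v)\in\cX$. It is the only
predictable solution $X$ with $|X|_2<\infty$.
\item[(ii)] Suppose that $\xi_n\conv\xi$, that $v_n\conv v$ with a common
deterministic bound, and that $a_n\to a$ uniformly with a common Lipschitz
constant. Then $\Psi(\xi_n,a_n,v_n)\conv\Psi(\xi,a,v)$.
\item[(iii)] If $\xi$ vanishes identically on an event $A$, then
$\Psi(\xi,a,v)=\Psi(0,a,v)$ a.s.\ on $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $X^{(n)}$ be the iterates; by induction they lie in $\cX$. The first
inequality in \eqref{vol} gives
\[
|X^{(n+1)}|_{p,t}^2\le C+C\int_0^t|X^{(n)}|_{p,s}^2\dd s ,
\]
so $\sup_n|X^{(n)}|_p<\infty$ for every $p$. For $Z\in\cX$ and a Lipschitz
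function $c$, we have
\[
[c(Z)]_{p,s}\le C(1+[Z]_{p,s}),\qquad
[Zv]_{p,s}\le\|v\|_\infty[Z]_{p,s}+|Z|_{2p}[v]_{2p}.
\]
The second inequality in \eqref{vol} therefore gives
\[
[X^{(n+1)}]_{p,t}^2\le C+C\int_0^t[X^{(n)}]_{p,s}^2\dd s ,
\]
and $\sup_n[X^{(n)}]_p<\infty$. This bound depends on $(\xi,a,v)$ only through
upper bounds for $[\xi]_{2p}$, $[v]_{2p}$, $\|v\|_\infty$, $|a(0)|$ and the
Lipschitz constant of $a$. Next,
\[
|X^{(n+1)}-X^{(n)}|_{p,t}^2\le C\int_0^t|X^{(n)}-X^{(n-1)}|_{p,s}^2\dd s .
\]
So the iterates converge in $|\cdot|_p$. The limit solves \eqref{general} and
inherits the bound on $[\,\cdot\,]_p$. The same estimate for the difference of
two solutions, with Gronwall's lemma, gives uniqueness.

(ii) Write $X_n=\Psi(\xi_n,a_n,v_n)$ and $X=\Psi(\xi,a,v)$. By (i),
$\sup_n[X_n]_p<\infty$. By \eqref{vol},
\[
|X_n-X|_{p,t}^2\le C\bigl(|\xi_n-\xi|_p^2+\|a_n-a\|_\infty^2
+|\sigma(X)|_{2p}^2|v_n-v|_{2p}^2\bigr)+C\int_0^t|X_n-X|_{p,s}^2\dd s .
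\]
Gronwall's lemma gives $|X_n-X|_p\to0$.

(iii) If two fields of $\cX$ agree on $A$, then their images under $I$, $J_h$
and $\cG$ agree a.s.\ on $A$. For $I$ this is the local property of It\^o
integrals used in Lemma~\ref{smooth}(iii). By induction, the Picard iterates of
the two equations agree a.s.\ on $A$, and so do their limits.
\end{proof}

\end{document}
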